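\documentclass[12pt]{iopart}
\begin{document}
\title[Flow-independent limits on kinetic equilibrium of charm]{Flow-independent limits on kinetic equilibrium of charmed mesons and charmonia in PbPb collisions at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact sum rules are derived for hadrons which share a freeze-out hypersurface of arbitrary shape and flow. At a given temperature, two light-hadron spectra fix the shapes and all flow harmonics of the thermal $D$ and $J/\psi$ spectra. An inequality valid for every temperature up to 165 MeV is applied to published data on central PbPb collisions at 2.76 TeV per nucleon pair. For a uniform charm fugacity and any non-thermal $J/\psi$ spectrum, at most $(55\pm9)\%$ of $J/\psi$-mesons can freeze out with $\phi$-mesons at constant proper time, and at most $(64\pm12)\%$ on a general hypersurface. For a non-uniform fugacity, a sharp inequality shows that slowing down $J/\psi$-mesons must either slow down $D$-mesons or raise the $J/\psi$ yield.
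\end{abstract}

\maketitle

\section{Introduction}
Charm quarks are created at the very beginning of a heavy ion collision, far from equilibrium, and almost all of them survive until hadronization. The momenta of charmed hadrons therefore record how efficiently the medium draws heavy particles into its collective motion. Equilibrium is usually tested by choosing a flow field and a non-thermal background, and comparing the resulting spectrum with data. This leaves several questions open. Would another flow field reverse the conclusion? How large can the equilibrated fraction be? Can a disagreement be removed by redistributing charm in space?

Lokhtin {\it et al}~\cite{Lokhtin} analyzed PbPb data at $\sqrt{s_{\rm NN}}=2.76$ TeV with the two-component model HYDJET++~\cite{HYDJET}. They concluded that a large part of $D$-mesons decouples with light hadrons at 105 MeV, and that $J/\psi$-mesons decouple earlier and with weaker flow, presumably at chemical freeze-out (165 MeV). More precise measurements followed~\cite{ALICED,ALICEpsi5}, along with new transport~\cite{He,Song} and fluid-dynamic~\cite{Capellino,Andronic} calculations. Statistical hadronization with a single charm fugacity reproduces the $J/\psi/D^0$ yield ratio~\cite{SHM26}. Coupled to viscous hydrodynamics, it describes soft $D$-mesons, but gives a somewhat too hard $J/\psi$ spectrum in central collisions; a more compact spatial distribution of charm was considered as a possible reason~\cite{Andronic}. Each of these results refers to particular flow fields. So do the earlier comparisons of charmonia with $\Omega$ and $\phi$ spectra at SPS~\cite{Gorenstein} and RHIC~\cite{Akkelin}, from which we take the idea of using a weakly interacting strange hadron as a reference.

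In this paper the flow field is eliminated exactly. Section~2 derives sum rules connecting the spectra of different hadrons. Section~3 turns the qualitative $J/\psi$ conclusion of~\cite{Lokhtin} into an upper limit on the equilibrated fraction, which also covers freeze-out at hadronization. Section~4 treats $D$-mesons and an arbitrary spatial distribution of charm. The ingredients are classical: moments of the relativistic Boltzmann distribution~\cite{Israel} and the mean value property in hyperbolic space~\cite{Helgason}. The relations (\ref{three}), (\ref{main}), (\ref{meanpt}), (\ref{cs}) and (\ref{csx}) are, to our knowledge, new. No simulation or new fit is involved; all numbers come from inserting published values into the formulae.

\section{Sum rules for charm production in two-component models}

\subsection{Soft component}
The soft (equilibrium) component of a hadron species $j$ is given by the Cooper-Frye formula~\cite{CF},
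\begin{equation}
\label{cf}
E\frac{dN_j}{d^3p}=\frac{g_j}{(2\pi)^3}\int_\Sigma p\cdot d\sigma\,\lambda_j\,e^{-p\cdot u/T}~.
\end{equation}
Quantum statistics changes the yields considered here by less than $10^{-3}$ and is omitted. Unless stated otherwise, the temperature $T$ and the fugacities $\lambda_j$ are constant on $\Sigma$. The $\lambda_j$ are arbitrary, so chemical freeze-out may precede the thermal one. The transverse four-velocity $\mathbf{u}_{\rm T}$ is bounded and $\Sigma$ is finite per unit of rapidity. No transverse symmetry is assumed, and $\Sigma$ may have timelike parts. Since (\ref{cf}) is linear in the source, $\Sigma$ may also stand for an ensemble of fluctuating events, each rotated to its reference plane.

For a boost-invariant source, the spectrum per unit of rapidity equals the rapidity-integrated spectrum of a unit slice of $\Sigma$. We use the latter form, so that momentum integrals cover all momenta. Without boost invariance the results apply to rapidity-integrated spectra. Brackets $\langle\dots\rangle_j$ denote averages over soft hadrons, and a bar denotes the average over the effective volume $V>0$:
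\begin{equation}
V=\int_\Sigma u\cdot d\sigma~,\qquad \overline{F}=\frac1V\int_\Sigma F\,u\cdot d\sigma~.
\end{equation}
We also write $z=m/T$, $x=p_{\rm T}/m$ and $t=\mathbf{u}_{\rm T}^2$.

The four-velocities $v=p/m$ form a three-dimensional hyperbolic space. Let $Y(v)$ be an eigenfunction of its Laplacian, $\Delta Y=s(s+2)Y$. The mean of $Y$ over a sphere of radius $r$ around $u$ is the regular solution of $y''+2\coth r\,y'=s(s+2)y$ with $y(0)=Y(u)$, that is,
\begin{equation}
\label{mean}
y(r)=Y(u)\,\frac{\sinh[(s+1)r]}{(s+1)\sinh r}~.
\end{equation}
Take a future-directed timelike vector $b^\mu$ of length $b$, and put $\hat Y(b^\mu)=b^sY(b^\mu/b)$. In its rest frame $d^3p/E=m^2\sinh^2r\,dr\,d\Omega$ and $b\cdot p=mb\cosh r$. Equation (\ref{mean}) and one integration by parts give
\begin{equation}
\label{G}
\fl \int\frac{d^3p}{E}\,e^{-b\cdot p}\,Y(p/m)=4\pi mF_0\hat Y~,\qquad
F_i=\frac{m^iK_{s+1+i}(mb)}{b^{s+1+i}}~,
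\end{equation}
where $K_\nu$ are modified Bessel functions. With $\partial_\mu=\partial/\partial b^\mu$ one has $\partial_\mu F_i=-b_\mu F_{i+1}$. Apply $-d\sigma^\mu\partial_\mu$ to (\ref{G}), set $b^\mu=u^\mu/T$, integrate over $\Sigma$, and divide by the same expression for $Y=1$. The result is
\begin{equation}
\label{master}
\langle Y\rangle_j=\frac{K_{s+2}(z_j)}{K_2(z_j)}\,A_Y-\frac{K_{s+1}(z_j)}{z_jK_2(z_j)}\,B_Y~,
\end{equation}
with $A_Y=\overline{Y(u)}$ and $B_Y=V^{-1}\int_\Sigma d\sigma^\mu\partial_\mu\hat Y(u)$. Thus the whole source enters through two numbers, which are common to all species.

These numbers can be eliminated. For $S_j=z_jK_2(z_j)\langle Y\rangle_j/K_{s+1}(z_j)$ and $\xi_j=z_jK_{s+2}(z_j)/K_{s+1}(z_j)$, equation (\ref{master}) reads $S_j=\xi_jA_Y-B_Y$. Any three species with $m_1\ne m_2$ therefore obey
\begin{equation}
\label{three}
S_3=\frac{(\xi_3-\xi_2)S_1-(\xi_3-\xi_1)S_2}{\xi_1-\xi_2}~.
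\end{equation}
To see that the denominator is not zero, note that the integrand of $K_\nu(z)=\frac12\int e^{-z\cosh r-\nu r}dr$ is log-concave in $(\ln z,r)$. Integration over one variable preserves log-concavity~\cite{Prekopa}. Hence $\xi=s+1-d\ln K_{s+1}/d\ln z$ is non-decreasing in $z$. Being analytic and unbounded, it is strictly increasing.

The relations (\ref{three}) contain the whole transverse spectrum. On functions of $x$ and the azimuth $\varphi$,
\begin{equation}
\Delta=(1+x^2)\,\partial_x^2+(x^{-1}+3x)\,\partial_x+x^{-2}\partial_\varphi^2~,
\end{equation}
so that $\Delta(x^qe^{in\varphi})=[q(q+2)x^q+(q^2-n^2)x^{q-2}]e^{in\varphi}$. The resulting recursion gives the polynomial eigenfunctions
\begin{equation}
\label{poly}
\fl Y_{ln}=x^ne^{in\varphi}\,{}_2F_1(-l,l+n+1;n+1;-x^2)~,\qquad s=2l+n~,\qquad l,n=0,1,\dots
\end{equation}
With their complex conjugates they span all polynomials in $\mathbf{p}_{\rm T}$. For bounded flow the spectrum falls exponentially, so its Fourier transform is analytic and is fixed by the moments. Thus, at a given $T$, the normalized spectra $dN/d^2p_{\rm T}$ of two directly emitted species of different mass determine that of every other species, including all $v_n(p_{\rm T})$.

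One species is enough for freeze-out at constant proper time $\tau$ with Bjorken longitudinal flow, as in HYDJET++ and the usual blast-wave model~\cite{SSH}. Let $u_\parallel=(u^0,0,0,u^3)$. In this case $d\sigma^\mu=u_\parallel^\mu\,(u\cdot d\sigma)/u_\parallel^2$, and $B_Y$ is the volume average of $2\,\partial\hat Y/\partial(b_\parallel^2)$ at $b^\mu=u^\mu$. This is a polynomial in $\mathbf{u}_{\rm T}$ of degree at most $s-2$. Equation (\ref{master}) then gives all moments of $\mathbf{u}_{\rm T}$ recursively from a single spectrum.

\subsection{Second moments}
Let $X_j=\langle p_{\rm T}^2\rangle_j/m_j^2$ and $w_j=K_3(z_j)/[z_jK_2(z_j)]$, so that $K_4/K_2=1+6w$. For $Y_{10}=1+2x^2$ one has $\hat Y=b^2+2\mathbf{b}_{\rm T}^2$, and (\ref{master}) becomes
\begin{equation}
\label{second}
\fl X_j=(1+6w_j)A+2w_jC~,\qquad A=\overline{t}~,\qquad C=2-\frac1V\int_\Sigma u_\parallel\cdot d\sigma~.
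\end{equation}
Equivalently, $X_j+C/3=(1+6w_j)(A+C/3)$. With the $\phi$-meson as a reference, the flow drops out:
\begin{equation}
\label{transfer}
X_j=k_jX_\phi-(1-k_j)\frac C3~,\qquad k_j=\frac{1+6w_j}{1+6w_\phi}~.
\end{equation}
For $\tau={\rm const}$ the function $Y_{02}$ has $B_Y=0$, so the same factor fixes the elliptic flow:
\begin{equation}
\label{v2}
\langle p_{\rm T}^2\cos2\varphi\rangle_j=k_j\,\frac{m_j^2}{m_\phi^2}\,\langle p_{\rm T}^2\cos2\varphi\rangle_\phi~.
\end{equation}

The geometry enters (\ref{transfer}) only through $C$, the volume average of
\begin{equation}
c=2-\frac{u_\parallel\cdot d\sigma}{u\cdot d\sigma}=1-\frac{\mathbf{u}_{\rm T}\cdot d\vec\sigma_{\rm T}}{u\cdot d\sigma}~.
\end{equation}
We distinguish three classes of hypersurfaces, each with an upper limit $C\le C_{\max}$.

{\it 1)} For $\tau={\rm const}$, $d\vec\sigma_{\rm T}=0$ and $C=1$.

{\it 2)} On any spacelike hypersurface $u_\parallel\cdot d\sigma\ge\sqrt{1+t}\,|d\vec\sigma_{\rm T}|$. Hence $0<u\cdot d\sigma<2u_\parallel\cdot d\sigma$, and $C_{\max}=3/2$.

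{\it 3)} We call a hypersurface general if it only satisfies $\int_\Sigma u_\parallel\cdot d\sigma\ge0$, which means $C_{\max}=2$. For Bjorken longitudinal flow this integral is $\int d^2r_{\rm T}\sum\pm\tau\sqrt{1+t}$. The sum runs over the times when the fluid leaves ($+$) or reaches ($-$) a given transverse position. The condition therefore holds whenever $\tau\sqrt{1+t}$ is larger at departure than at the preceding arrival.

When $T$ or $\lambda_j$ varies over $\Sigma$, we shall use the local condition
\begin{equation}
\label{pos}
u\cdot d\sigma>0~,\qquad 3t+c\ge0~.
\end{equation}
It holds on every spacelike element, since there $u\cdot d\sigma\ge(\sqrt{1+t}-\sqrt t)|d\vec\sigma_{\rm T}|$ and so $c\ge1-t-\sqrt{t(1+t)}\ge\frac12-2t$. It also holds on timelike elements with $u\cdot d\sigma>0$ through which the transverse flow points outwards, where $c\ge1$.

We shall also need bounds on $w$. For a gas at rest, $h=mK_3/K_2=\langle E\rangle+T$, $\langle p^2/E\rangle=3T$ and $\langle p^2\rangle=3hT$. From $p^2/E\le2(E-m)$ we get $h\ge m+5T/2$. From $\langle E\rangle^2\le\langle E^2\rangle$ we get $(h-5T/2)^2\le m^2+21T^2/4$. Since $w=hT/m^2$,
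\begin{equation}
\label{wb}
a+\frac52a^2\le w\le a+\frac52a^2+\frac{21}{8}a^3~,\qquad a=T/m~.
\end{equation}

\subsection{Resonance decays and shear viscosity}
In an isotropic decay, a daughter of mass $m$ and rest-frame momentum $p^*$ has its four-velocity distributed uniformly over a sphere around that of the parent, with $\sinh r=p^*/m$. By (\ref{mean}), the decay just multiplies $\langle Y\rangle$ by $\sinh[(s+1)r]/[(s+1)\sinh r]$, averaged over $p^*$. For example, $1+2X$ is multiplied by $1+4p^{*2}/(3m^2)$. After any such cascade, $\langle Y\rangle$ is still a linear combination of the same $A_Y$ and $B_Y$, with coefficients fixed by $T$, the abundances and the decay table. This is a diagonal form of the two-function description of decays found in~\cite{FastReso}.

The standard shear correction multiplies the integrand of (\ref{cf}) by $1+\pi^{\mu\nu}p_\mu p_\nu$, where $\pi^{\mu\nu}$ is traceless, orthogonal to $u$ and common to all species. Its contribution is obtained by applying $-d\sigma^\rho\pi^{\mu\nu}\partial_\rho\partial_\mu\partial_\nu$ to (\ref{G}). Every term with $F_2$ or $F_3$ contains $\pi^{\mu\nu}b_\nu$ or $\pi^\mu{}_\mu$ and vanishes. The terms with $F_1$ contain a derivative of $\hat Y$, so they shift $A_Y$ and leave $V$ unchanged. The term with $F_0$ shifts $B_Y$, and vanishes for polynomials with $s\le2$ because it contains three derivatives of $\hat Y$. Hence (\ref{three}), (\ref{transfer}) and (\ref{v2}) remain exact, with the same $C$. Bulk viscous corrections are not covered.

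\subsection{Hard component}
All hadrons which are not emitted directly according to (\ref{cf}) are assigned to the second component. We assume only that its spectrum is non-negative. If $f_j$ is the soft fraction of the yield, then
\begin{equation}
\label{frac}
\langle p_{\rm T}^2\rangle_j^{\rm tot}=f_j\langle p_{\rm T}^2\rangle_j+(1-f_j)\langle p_{\rm T}^2\rangle_j^{\rm rest}\ge f_j\langle p_{\rm T}^2\rangle_j~.
\end{equation}
A lower limit on the soft moment thus gives an upper limit on $f_j$. No pp reference, shadowing or energy loss model is needed.

\section{$J/\psi$-meson equilibrium in lead-lead collisions at $\sqrt{s_{\rm NN}}=2.76$ TeV}

We take $m_\phi=1.0195$ GeV and $m_\psi=3.0969$ GeV, with the speed of light set to unity. For $T\le165$ MeV one has $a=T/m_\phi<0.162$. Then (\ref{wb}) gives $k_\psi<1$ and
\begin{equation}
\fl (1+6w_\psi)-0.56\,(1+6w_\phi)\ge0.44-1.385\,a-6.775\,a^2-8.82\,a^3>0~,
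\end{equation}
so that $k_\psi>0.56$. By (\ref{transfer}), any common freeze-out of $J/\psi$ and $\phi$ with $T\le165$ MeV obeys $X_\psi\ge0.56X_\phi-0.44\,C_{\max}/3$, and hence
\begin{equation}
\label{main}
\langle p_{\rm T}^2\rangle_\psi\ge5.16\,\langle p_{\rm T}^2\rangle_\phi-1.41\,C_{\max}~{\rm GeV}^2~.
\end{equation}
The temperature may even vary over $\Sigma$, provided that (\ref{pos}) holds and the ratio of $J/\psi$ and $\phi$ densities is constant. The inequality $X_\psi+c/3\ge0.56(X_\phi+c/3)$ then holds for each element. Averaging with the common particle flux gives (\ref{main}), with $C$ the flux average of $c$.

ALICE measured inclusive $J/\psi$-mesons at $|y|<0.8$ and $p_{\rm T}<10$ GeV in the 0--10\% centrality class~\cite{ALICEpsi}:
\begin{equation}
\label{psidata}
\langle p_{\rm T}^2\rangle_\psi^{\rm tot}=5.50\pm0.58\pm0.25~{\rm GeV}^2~.
\end{equation}
With a further correlated 2\%, the total uncertainty is 0.64 GeV$^2$.

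For $\phi$-mesons at mid-rapidity in the 0--5\% class, $\langle p_{\rm T}\rangle_\phi=1.31\pm0.07$ GeV~\cite{ALICEphi}. Their spectrum between 0.8 and 4 GeV is described by a blast-wave function with $T=132$ MeV, velocity $\beta=\beta_s(r/r_{\max})^{0.712}$ and mean velocity 0.602, i.e.\ $\beta_s=0.8163$~\cite{Neeraj}. We use this function only as a parametrization of the soft $\phi$ spectrum. Its second moment follows from (\ref{second}) with $C=1$, $w=0.175$ and $A=I_{3/2}/I_{1/2}-1$, where
\begin{equation}
\fl I_q=\int_0^1\frac{2\zeta\,d\zeta}{(1-\beta_s^2\zeta^{1.424})^q}=\sum_{i\ge0}\frac{(q)_i}{i!}\,\frac{\beta_s^{2i}}{1+0.712\,i}~,\qquad I_{1/2}=1.322~,\quad I_{3/2}=2.471~.
\end{equation}
This gives $X_\phi=2.13$, or
\begin{equation}
\label{phidata}
\langle p_{\rm T}^2\rangle_\phi=2.21\pm0.24~{\rm GeV}^2~.
\end{equation}
The uncertainty is our estimate, taken as twice the relative uncertainty of $\langle p_{\rm T}\rangle_\phi$.

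For the three classes of hypersurfaces, the right-hand side of (\ref{main}) is 10.0, 9.3 and 8.6 GeV$^2$, each with an uncertainty of 1.25 GeV$^2$. These values exceed (\ref{psidata}) by 3.2, 2.7 and 2.2 standard deviations. Equation (\ref{frac}) gives
\begin{equation}
\label{limits}
f_\psi\le\left\{
\begin{array}{ll}
0.55\pm0.09~, & \tau={\rm const},\\
0.59\pm0.11~, & \mbox{spacelike hypersurface},\\
0.64\pm0.12~, & \mbox{general hypersurface}.
\end{array}\right.
\end{equation}
Table~\ref{tab} shows the values of (\ref{transfer}) at fixed temperatures. For $T=105$ MeV and $\tau={\rm const}$, the limit tightens to $f_\psi\le0.43\pm0.07$.

\begin{table}[h]
\caption{\label{tab}Mean squared transverse momenta (in GeV$^2$) of directly emitted $J/\psi$ and $D^0$ mesons sharing the $\phi$ freeze-out, from (\ref{transfer}) and (\ref{phidata}). The column marked (\ref{meanpt}) is the lower limit from $\langle p_{\rm T}\rangle_\phi$ alone. The $\phi$ input gives a common uncertainty of 11--14\%.}
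\begin{center}
\begin{tabular}{ccccccccc}
\hline
 & & & & \multicolumn{3}{c}{$J/\psi$} & \multicolumn{2}{c}{$D^0$}\\
$T$ (MeV) & $w_\phi$ & $w_D$ & $w_\psi$ & $C=1$ & $C=2$ & (\ref{meanpt}) & $C=1$ & $C=2$\\
\hline
105 & 0.1314 & 0.0645 & 0.0368 & 12.9 & 11.9 & 11.4 & 5.5 & 5.2\\
156.5 & 0.2183 & 0.1025 & 0.0571 & 10.5 & 9.2 & 9.8 & 4.8 & 4.5\\
165 & 0.2341 & 0.1092 & 0.0606 & 10.2 & 8.8 & 9.6 & 4.7 & 4.4\\
\hline
\end{tabular}
\end{center}
\end{table}

For $\tau={\rm const}$ and no viscous correction, the parametrization and the estimated uncertainty in (\ref{phidata}) can be avoided. The functions $(v^0\pm v^3)^s$ are eigenfunctions of $\Delta$ for real $s$. Add their sum rules (\ref{master}) and differentiate at $s=0$. With $\partial_\nu K_\nu|_{\nu=2}=2K_1/z+2K_0/z^2$~\cite{DLMF}, this gives
\begin{equation}
\label{log}
\fl \langle\ln(1+x^2)\rangle=\overline{\ln(1+t)}-2\kappa\,\overline{(1+t)^{-1}}+\theta~,\qquad
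\kappa=w-\frac{4}{z^2}~,\quad\theta=4\kappa+\frac{4(1-2\kappa)}{z^2}~.
\end{equation}
Here $\kappa=K_1/(zK_2)>0$, so the averaged function is concave in $t$, and replacing $t$ by $A$ can only increase the right-hand side. Next, the function $g(x)=x^2+10\ln(1+x^2)-12x$ has $g'=2(x-1)(x-2)(x-3)/(1+x^2)$ and $g(3)>g(1)$. Thus $g(x)\ge g(1)=10\ln2-11$ for all $x$. Averaging this inequality with (\ref{second}) and (\ref{log}), we obtain
\begin{equation}
\label{meanpt}
\fl 12\,\frac{\langle p_{\rm T}\rangle_\phi}{m_\phi}\le11+(1+6w_\phi)A+2w_\phi+10\left[\ln\frac{1+A}{2}-\frac{2\kappa_\phi}{1+A}+\theta_\phi\right]~.
\end{equation}
The right-hand side increases with $A$. At $T=165$ MeV, where $\kappa_\phi=0.1293$ and $\theta_\phi=0.5951$, the measured $\langle p_{\rm T}\rangle_\phi$ requires $A\ge0.64\pm0.09$. Then $\langle p_{\rm T}^2\rangle_\psi\ge9.6\pm1.2$ GeV$^2$ and $f_\psi\le0.58\pm0.10$, close to (\ref{limits}).

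The inequalities are exact, but their numerical use involves three approximations. First, the $\phi$ input is attributed to the soft component. The limit from (\ref{main}) stays below unity as long as the true soft moment exceeds 61\% ($C_{\max}=1$) or 73\% ($C_{\max}=2$) of (\ref{phidata}). Second, soft $J/\psi$-mesons above 10 GeV, whose transverse velocity exceeds 0.95, are neglected. If they carried a share $\epsilon$ of the soft moment, the limits would be divided by $1-\epsilon$. Third, the difference between the 0--5\% and 0--10\% classes is ignored; the mean bulk velocities in the 0--5\% and 5--10\% classes differ by less than 1\%~\cite{Neeraj}.

Since the soft moment exceeds the measured one, (\ref{frac}) requires the remainder to be softer than the inclusive spectrum. A pp-like corona is harder~\cite{ALICEpsi}, so no admixture of it restores agreement.

The result also bears on the early freeze-out of~\cite{Lokhtin}, with $T=165$ MeV and a linear transverse rapidity profile reaching 0.6. This source has $A=0.20$, and by (\ref{second}) its $\phi$-mesons have $\langle p_{\rm T}^2\rangle_\phi=1.0$ GeV$^2$. It can represent the medium at chemical freeze-out only if the hadronic stage more than doubles this moment. In the hybrid calculation of~\cite{Neeraj}, however, 72\% of the reconstructed primordial $\phi$-mesons do not interact in that stage at all.

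Thus, for a uniform charm fugacity and at the significance stated, no choice of flow profile brings all $J/\psi$-mesons into equilibrium with $\phi$-mesons. The argument does not exclude that $J/\psi$ decouples before $\phi$. To the extent that $\phi$-mesons decouple at hadronization, (\ref{limits}) limits $J/\psi$ equilibrium at hadronization itself.

\section{$D$-meson equilibrium in lead-lead collisions at $\sqrt{s_{\rm NN}}=2.76$ TeV}

For a uniform fugacity, table~\ref{tab} gives the second moment of $D^0$-mesons ($m_D=1.8648$ GeV) without any adjusted flow parameter. Once the flow is tied to the $\phi$ spectrum, raising $T$ from 105 to 165 MeV lowers this moment by only about 15\%, which is comparable to the input uncertainty. At present this moment therefore cannot separate late from early $D$-meson decoupling. The weak dependence on $T$ also makes (\ref{v2}) a direct test of a common $D$ and $J/\psi$ freeze-out at constant $\tau$. The ratio $\langle p_{\rm T}^2\cos2\varphi\rangle_\psi/\langle p_{\rm T}^2\cos2\varphi\rangle_D$ of the soft components must be 2.43 at 105 MeV and 2.27 at 165 MeV, at every centrality.

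We now drop the assumption of uniformity. Let $\phi$, $D$ and $J/\psi$ be emitted according to (\ref{cf}) from one isothermal hadronization hypersurface satisfying (\ref{pos}). Their fugacities are $1$, $\gamma_{\rm c}$ and $\gamma_{\rm c}^2$, where $\gamma_{\rm c}\ge0$ may vary arbitrarily over $\Sigma$ and between events. If $\rho_j$ are the thermal densities at unit fugacity, the soft primary yields $N_j$ measure this variation:
\begin{equation}
\label{R}
R\equiv\frac{(N_\psi/\rho_\psi)(N_\phi/\rho_\phi)}{(N_D/\rho_D)^2}=\frac{\overline{\gamma_{\rm c}^2}}{(\overline{\gamma_{\rm c}})^2}\ge1~.
\end{equation}
The three species now sample different flows, $A_\phi=\overline{t}$, $A_D=\overline{\gamma_{\rm c}t}/\overline{\gamma_{\rm c}}$ and $A_\psi=\overline{\gamma_{\rm c}^2t}/\overline{\gamma_{\rm c}^2}$. The Cauchy-Schwarz inequality $(\overline{\gamma_{\rm c}t})^2\le\overline{t}\;\overline{\gamma_{\rm c}^2t}$ gives
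\begin{equation}
\label{cs}
A_D^2\le R\,A_\phi A_\psi~.
\end{equation}
This is sharp for every $R$: equality holds if $\gamma_{\rm c}$ is constant wherever $t>0$, and any excess charm sits in fluid at transverse rest.

There is also a form which contains neither the flow nor the shape of $\Sigma$. By (\ref{second}), an element of $\Sigma$ emits hadrons with mean $x^2$ equal to $\chi_j=t+2w_j(3t+c)$. Let $\bar a=T/\sqrt{m_\phi m_\psi}$. For $T\le165$ MeV one has $T/m_D<0.953\,\bar a$ and $\frac{21}{8}(T/m_D)^2<0.021$, so (\ref{wb}) gives
\begin{equation}
w_D\le0.953\times1.021\,\bar a\left(1+\frac52\bar a\right)<\bar a\left(1+\frac52\bar a\right)\le\sqrt{w_\phi w_\psi}~.
\end{equation}
Then also $2w_D\le w_\phi+w_\psi$, and (\ref{pos}) implies $\chi_D^2\le\chi_\phi\chi_\psi$ on each element. It follows that $(\overline{\gamma_{\rm c}\chi_D})^2\le\overline{\chi_\phi}\;\overline{\gamma_{\rm c}^2\chi_\psi}$, or
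\begin{equation}
\label{csx}
\left(\frac{N_DX_D}{\rho_D}\right)^2\le\frac{N_\phi X_\phi}{\rho_\phi}\,\frac{N_\psi X_\psi}{\rho_\psi}~.
\end{equation}
The same proof applies to any heavier singly charmed hadron.

Equation (\ref{cs}) restricts the explanation of a soft $J/\psi$ spectrum by a compact charm distribution. Start from a uniform distribution, and redistribute charm while keeping the yield and the mean squared flow of $D$-mesons. If $A_\psi$ falls by some factor, the $J/\psi$ yield rises by at least the same factor. For example, let all $J/\psi$-mesons be thermal, with $T=156.5$ MeV and $\tau={\rm const}$. Then (\ref{second}), (\ref{psidata}) and (\ref{phidata}) give $A_\phi=0.73\pm0.10$ and $A_\psi=0.34\pm0.05$, and $A_D=A_\phi$ requires $R\ge2.1\pm0.4$. A description of the yields with one fugacity, as reported at 5.02 TeV~\cite{SHM26}, corresponds to $R=1$.

Non-thermal production can only increase the right-hand side of (\ref{csx}), so the inclusive $J/\psi$ data may be inserted there without subtraction. Let $R_{\rm tot}$ be the ratio of yields in (\ref{R}) formed from the totals of both components, with $D$-mesons counted before resonance decays. Then, for any spatial distribution of charm,
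\begin{equation}
\label{Dlimit}
f_D\,\langle p_{\rm T}^2\rangle_D\le(3.8\pm0.3)\sqrt{R_{\rm tot}}~{\rm GeV}^2~.
\end{equation}
If soft $D$-mesons carry the full flow of the medium in the example above, then $\langle p_{\rm T}^2\rangle_D=4.8$ GeV$^2$ and $f_D\le(0.80\pm0.07)\sqrt{R_{\rm tot}}$. We have not extracted $R_{\rm tot}$ from data. The limit refers to $D$-mesons at hadronization, before any hadronic rescattering.

\section{Summary}
Kinetic equilibrium of charm can be tested without specifying the flow. At a given temperature, the sum rules (\ref{three}) fix the shapes and flow harmonics of thermal $D$ and $J/\psi$ spectra from two reference spectra, and one reference is enough at constant proper time. They remain exact with the standard shear correction, and resonance decays enter through known factors.

For a uniform charm fugacity and any temperature up to 165 MeV, the central PbPb data at 2.76 TeV limit the fraction of $J/\psi$-mesons freezing out with $\phi$-mesons to 55--64\%, depending on the class of hypersurface. This makes the conclusion of~\cite{Lokhtin} quantitative, frees it from the flow profile and from the model of non-thermal charm, and extends it to the chemical freeze-out temperature. With these data the departure from full equilibrium amounts to 2.2--3.2 standard deviations, so it is not yet conclusive; the same inequality can be applied to the more precise 5.02 TeV measurements~\cite{ALICEpsi5}. A non-uniform charm distribution can soften the $J/\psi$ spectrum, but by (\ref{cs}) it must then reduce the $D$-meson flow or increase the $J/\psi$ yield.

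\section*{References}
\begin{thebibliography}{99}
\bibitem{Lokhtin} Lokhtin I P, Belyaev A V, Eyyubova G Kh, Ponimatkin G and Pronina E Yu 2016 arXiv:1601.00799
\bibitem{HYDJET} Lokhtin I P {\it et al} 2009 {\it Comput. Phys. Commun.} {\bf 180} 779
\bibitem{ALICED} ALICE Collaboration 2022 {\it JHEP} {\bf 01} 174 (arXiv:2110.09420)
\bibitem{ALICEpsi5} ALICE Collaboration 2024 {\it Phys. Lett.} B {\bf 849} 138451 (arXiv:2303.13361)
\bibitem{He} He M, Wu B and Rapp R 2022 {\it Phys. Rev. Lett.} {\bf 128} 162301
\bibitem{Song} Song T, Bratkovskaya E and Redlich K 2026 arXiv:2611.11569
\bibitem{Capellino} Capellino F {\it et al} 2023 arXiv:2307.14449
\bibitem{Andronic} Andronic A {\it et al} 2024 {\it JHEP} {\bf 10} 229 (arXiv:2308.14821)
\bibitem{SHM26} Andronic A, Braun-Munzinger P, Redlich K and Stachel J 2026 arXiv:2604.07564
\bibitem{Gorenstein} Gorenstein M I, Bugaev K A and Ga\'zdzicki M 2002 {\it Phys. Rev. Lett.} {\bf 88} 132301
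\bibitem{Akkelin} Akkelin S V, Braun-Munzinger P and Sinyukov Yu M 2009 arXiv:0906.3712
\bibitem{Israel} Israel W and Stewart J M 1979 {\it Ann. Phys.} {\bf 118} 341
\bibitem{Helgason} Helgason S 1984 {\it Groups and Geometric Analysis} (Orlando: Academic Press)
\bibitem{CF} Cooper F and Frye G 1974 {\it Phys. Rev.} D {\bf 10} 186
\bibitem{Prekopa} Pr\'ekopa A 1973 {\it Acta Sci. Math. (Szeged)} {\bf 34} 335
\bibitem{SSH} Schnedermann E, Sollfrank J and Heinz U 1993 {\it Phys. Rev.} C {\bf 48} 2462
\bibitem{FastReso} Mazeliauskas A, Floerchinger S, Grossi E and Teaney D 2019 {\it Eur. Phys. J.} C {\bf 79} 284
\bibitem{ALICEpsi} ALICE Collaboration 2015 {\it JHEP} {\bf 07} 051 (arXiv:1504.07151), table 4
\bibitem{ALICEphi} ALICE Collaboration 2015 {\it Phys. Rev.} C {\bf 91} 024609 (arXiv:1404.0495)
\bibitem{Neeraj} Neeraj and Sarkar A 2026 arXiv:2606.31175
\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, section 10.38
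\end{thebibliography}

\end{document}
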